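\documentclass[reprint,amsmath,amssymb,aps,floatfix]{revtex4-1}
\usepackage{bm}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Potential Energy Landscape of TIP4P/2005 water beyond mean field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend the potential energy landscape description of supercooled water beyond the mean-field approximation on which its prediction of a liquid-liquid critical point rests. The liquid is modelled as a lattice of cells, each with its own landscape and volume, coupled by a square-gradient term. For Gaussian and non-Gaussian landscapes alike, we derive a fluctuation-corrected equation of state with an explicit error bound. We prove that at large stiffness a mean-field critical point gives rise to a true first-order transition, and we find the leading shift of its end temperature by matching upper and lower bounds. For the published TIP4P/2005 landscape no large-stiffness limit is needed. The coexistence line is obtained in closed form and, above a small threshold stiffness, is shown to end in a true critical point strictly below the mean-field one.
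\end{abstract}

\maketitle

\section{Introduction}

In the potential energy landscape (PEL) formalism, the free energy of a liquid is built from the number, depth and shape of the basins around its local energy minima, the inherent structures (IS)~\cite{SW}. The volume dependence of these quantities yields an equation of state (EOS)~\cite{LMS}, which can be carried to temperatures ($T$) where equilibration is difficult.

Supercooled water, for which a liquid-liquid critical point (LLCP) was proposed in Ref.~\cite{Poole}, is a natural application. Sciortino, La Nave and Tartaglia showed that a Gaussian landscape whose variance $\sigma^2$ has a minimum in volume produces both density maxima and a van der Waals loop~\cite{SLT}. Handle and Sciortino included anharmonicity and measured the landscape of TIP4P/2005, predicting an LLCP at 175~K, 175~MPa and 0.997~g/cm$^3$~\cite{HS}. Landscapes of flexible and coarse-grained water models have since been analysed along the same lines~\cite{ELG,NS}. Direct simulation has meanwhile placed the TIP4P/2005 critical point at about 172~K and 186~MPa, with behaviour consistent with the three-dimensional Ising class~\cite{DSZ}.

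The landscape predictions of an LLCP rest on two approximations. One is the Gaussian form, which must fail near the bottom of the landscape~\cite{SLT,HS}. The other is that the whole sample has a single density, so that the critical point is read off from the onset of a loop. A loop in a finite sample does not imply a transition in the bulk, as is known from cell models in which cooperativity decides between the LLCP and singularity-free scenarios~\cite{Sastry,Stokely}. Critical fluctuations have been included phenomenologically in scaled equations of state~\cite{FA}, but to our knowledge not in the PEL-EOS.

Rigorous methods cover part of this problem. For even quartic potentials, the one-loop (Hartree) shift of the critical point is controlled by correlation inequalities~\cite{BFSokal}. These inequalities do not apply to a general landscape, which has no symmetry between high and low density. Without symmetry, infrared bounds prove that a transition occurs at strong coupling~\cite{FSS,KK}, but those results do not say where it ends.

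Here we let the volume vary from cell to cell, with the aims of: (i) deriving a PEL-EOS that includes volume fluctuations and has a proven error; (ii) locating the end of the liquid-liquid transition for a general landscape, with neither Gaussian statistics nor symmetry; (iii) establishing a true critical point, and the coexistence line, for the TIP4P/2005 landscape; (iv) quantifying how large a departure from that landscape the transition tolerates. The theorems concern the coarse-grained model of Sec.~\ref{sec:model}, not the atomistic Hamiltonian. All numbers for TIP4P/2005 are evaluated from the coefficients published in Ref.~\cite{HS}.

\section{The local PEL approach}
\label{sec:model}

Consider a cell of $n$ molecules at molar volume $v$. Let $\Omega$ be the density of its basins in IS energy and $F_\text{basin}$ the basin free energy. The molar free energy of the cell is
\begin{equation}
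f(T,v)=-\frac{RT}{n}\ln\int\Omega(e_\text{IS},v)\,
\text{e}^{-F_\text{basin}/k_\text{B}T}\,\text{d}e_\text{IS},
\end{equation}
where $R$ is the gas constant. No particular form of $\Omega$ or $F_\text{basin}$ is assumed. The anharmonic Gaussian landscape of Ref.~\cite{HS} is the special case
\begin{align}
f=\;&f_0(T)+Q_0(v)-\frac{\sigma^2(v)}{2RT}-RT\,Q_1(v)\nonumber\\
&-c_2(v)T^2-\tfrac12c_3(v)T^3.
\label{eq:gauss}
\end{align}
In the notation of that work, $Q_0=E_0-b\sigma^2$ and $Q_1=\alpha-a-bE_0+b^2\sigma^2/2$. Primes will denote $v$ derivatives. The mean-field EOS is $P=-f'$, and its critical point solves $f''=f'''=0$.

We place $\cN=L^3$ cells on a periodic cubic lattice, with $L$ even. At pressure $P$, the volumes $v_x$ have statistical weight $\text{e}^{-H/\theta}$, where $\theta=RT/n$ and
\begin{equation}
H=\sum_x\left[f(T,v_x)+Pv_x\right]
+\frac{\kappa}{2}\sum_{\langle xx'\rangle}(v_x-v_{x'})^2 .
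\label{eq:H}
\end{equation}
The second sum runs over neighbouring cells. The stiffness $\kappa>0$ is the only parameter added to the landscape. We write $\Delta$ for the lattice Laplacian, so that the Hessian of $H$ is $H''=-\kappa\Delta+\text{diag}\,f''(v_x)$.

We continue $f$ to all real $v$ and assume throughout:

\emph{(A1)} $f$ is smooth in $(T,v)$ and $|f^{(5)}|\le K$. For large $|v|$, $f''$ is bounded below by a positive constant. Both bounds are locally uniform in $T$.

\noindent The polynomial fits of Ref.~\cite{HS} satisfy (A1) with $K=0$ in the range of $T$ used below.

The Gibbs free energy
\begin{equation}
g(T,P)=-\lim_{L\to\infty}\frac{\theta}{\cN}
\ln\int\text{e}^{-H/\theta}\prod_x\text{d}v_x
\end{equation}
exists~\cite{LP} and is concave in $P$. We call a state point \emph{regular} if $V=\partial g/\partial P$ exists there. All but countably many pressures are regular, and $V$ is non-increasing in $P$. A first-order transition is a jump of $V$. At a regular point, Chernoff's bound shows that $\bar v=\cN^{-1}\sum_xv_x$ converges to $V$ in all moments.

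For $\kappa=0$ the cells are independent and $g$ is analytic in $P$, whatever the landscape. A loop in $f'$ is therefore not sufficient for a transition. The relevant measure of the fluctuations will be
\begin{equation}
\eps=\frac{W\theta}{\kappa},\qquad
W=\int_{[-\pi,\pi]^3}\frac{\text{d}^3k}{(2\pi)^3}\frac1{\omega(k)}
=0.252731\ldots
\end{equation}
Here $\omega(k)=2\sum_{i=1}^3(1-\cos k_i)$ and $W$ is Watson's integral~\cite{Watson}.

\section{The PEL Equation of State}
\label{sec:eos}

Summing $\av{\partial H/\partial v_x}=0$ over the cells removes the gradient terms and gives $P=-\av{f'(v_x)}$. We therefore need the distribution of a single cell volume, which we bound from both sides.

The upper bound is Gaussian domination~\cite{FSS}. For any single-cell potential and any vector $w$ with $\sum_xw_x=0$,
\begin{equation}
\av{\text{e}^{w\cdot v}}\le
\exp\left[\frac{\theta}{2\kappa}\,w\cdot(-\Delta)^{-1}w\right].
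\label{eq:GD}
\end{equation}
Apply this to a multiple of $v_x-\bar v$, at a regular point. Along a subsequence of sizes $L$, the variable $v_x-V$ then converges, with all its moments, to a variable $\zeta$ such that
\begin{equation}
P=-\av{f'(V+\zeta)},\quad \av\zeta=0,\quad
\av{\text{e}^{s\zeta}}\le\text{e}^{s^2\eps/2}
\label{eq:zeta}
\end{equation}
for all real $s$. In particular $\av{\zeta^2}=\eps(1-\eta)$ for some $0\le\eta\le1$.

The lower bound is the Cram\'er-Rao inequality. Integration by parts gives $\Cov(w\cdot v,p\cdot\nabla H)=\theta\,w\cdot p$ and $\av{(p\cdot\nabla H)^2}=\theta\,p\cdot\av{H''}p$. By Cauchy-Schwarz,
\begin{equation}
\Var(w\cdot v)\ge\frac{\theta\,(w\cdot p)^2}{p\cdot\av{H''}p}.
\label{eq:CR}
\end{equation}
A constant $p$ in the second identity shows that $\mu=\av{f''(V+\zeta)}$ is non-negative. Taking for $w=p$ each nonzero Fourier mode in turn and summing, we find $\av{\zeta^2}\ge\theta\int(2\pi)^{-3}\text{d}^3k/(\kappa\omega+\mu)$. We now use $\omega\ge4k^2/\pi^2$ and extend the integral to all $k$:
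\begin{equation}
\eta\le\frac1W\int\frac{\text{d}^3k}{(2\pi)^3}
\frac{\mu/\kappa}{\omega(\omega+\mu/\kappa)}
\le\frac{\pi^2}{32W}\sqrt{\frac\mu\kappa}.
\label{eq:eta}
\end{equation}

A variance close to its upper bound forces the skewness to be small. Let $X=\zeta/\sqrt\eps$ and $|s|\le1$. We have $\text{e}^z\ge1+z+z^2/2+z^3/6$ for all $z$, and $\text{e}^{s^2/2}\le1+s^2/2+s^4/6$. Equation~\ref{eq:zeta} then gives $s^3\av{X^3}\le3\eta s^2+s^4$. Choosing $s=\pm\sqrt\eta$ (or $s\to0$ if $\eta=0$),
\begin{equation}
|\av{\zeta^3}|\le4\sqrt\eta\,\eps^{3/2}.
\label{eq:skew}
\end{equation}
From $\av{\cosh2X}\le\text{e}^2$ we also get $\av{X^4}\le12$, and hence $\av{|X|^3}\le\sqrt{12}$. Expanding $f'(V+\zeta)$ and $f''(V+\zeta)$ in $\zeta$ proves the following.

\medskip
\noindent\textbf{Result 1.} \emph{For every landscape obeying (A1), every $\kappa>0$ and every regular state point,
\begin{equation}
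P=-f'(V)-\frac\eps2f'''(V)+\mathcal R,
\label{eq:eos}
\end{equation}
where, with derivatives evaluated at $V$,
\begin{align}
|\mathcal R|&\le\frac{\eps\eta}2|f'''|
+\frac23\sqrt\eta\,\eps^{3/2}|f''''|+\frac K2\eps^2,
\label{eq:R}\\
\eta&\le\frac{1.23}{\sqrt\kappa}
\left(f''+\frac\eps2|f''''|+K\eps^{3/2}\right)^{1/2}.
\label{eq:eta2}
\end{align}}

For $\kappa\to\infty$ at fixed $n$ and bounded $V$, the remainder is $O(\eps^{3/2})$. In a Gaussian landscape $-f'=\sum_{i\ge-1}\mathcal P_{T^i}(V)T^i$~\cite{HS}. Since $\eps=\lambda T$ with $\lambda=WR/n\kappa$, the correction preserves this structure and amounts to
\begin{equation}
\mathcal P_{T^i}\;\longrightarrow\;
\mathcal P_{T^i}+\frac\lambda2\,\mathcal P''_{T^{i-1}}.
\end{equation}
The coefficient of $1/T$, which contains $\text{d}\sigma^2/\text{d}V$ and drives the density anomaly, is unchanged at this order.

\section{Analytical Details}

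\subsection{Convex Hamiltonians}

The Brascamp-Lieb inequality~\cite{BL} states that, if $H''$ is positive definite everywhere,
\begin{equation}
\Var(w\cdot v)\le\theta\av{w\cdot(H'')^{-1}w}.
\label{eq:BL}
\end{equation}
We need two consequences. Below, $\Cov(v)$ is the covariance matrix and inequalities between matrices are those of quadratic forms.

First, let $H''=-\kappa\Delta+D$, with $D$ diagonal and positive. Let $d$ be the diagonal matrix of harmonic means, $d_x=1/\av{1/D_x}$. Then
\begin{equation}
\Cov(v)\le\theta\,(-\kappa\Delta+d)^{-1}.
\label{eq:harm}
\end{equation}
To see this, write $w=(-\kappa\Delta+d)z$ and split the maximum in $w\cdot(H'')^{-1}w=\max_p[2w\cdot p-p\cdot H''p]$ into its $\Delta$ and $D$ parts. This gives
\[
w\cdot(H'')^{-1}w\le z\cdot(-\kappa\Delta)z+\sum_xd_x^2z_x^2/D_x .
\]
The average of the right side is $w\cdot(-\kappa\Delta+d)^{-1}w$.

Second, for $m>0$ and an arbitrary field $j_x$, define
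\begin{equation}
H_{m,j}=H+\frac m2\sum_xv_x^2-\sum_xj_xv_x .
\label{eq:Hmj}
\end{equation}
Suppose that for some $\delta>0$ and \emph{every} $j$, the covariance under $H_{m,j}$ is at most $\theta/(m+\delta)$. Then under $H$, which need not be convex,
\begin{equation}
\Cov(v)\le\theta/\delta .
\label{eq:conv}
\end{equation}
Indeed, let $\xi_x$ be $v_x$ plus independent Gaussian noise of variance $\theta/m$. Given $\xi$, the law of $v$ is that of $H_{m,m\xi}$. The Hessian of minus the logarithm of the density of $\xi$ is therefore
\[
\frac m\theta-\frac{m^2}{\theta^2}\Cov(v|\xi)
\ge\frac{m\delta}{\theta(m+\delta)} .
\]
By Eq.~\ref{eq:BL}, $\Cov(\xi)\le\theta/\delta+\theta/m$. Since $\Cov(\xi)=\Cov(v)+\theta/m$, Eq.~\ref{eq:conv} follows.

We take this convolution idea from Refs.~\cite{BB,BD}. In Ref.~\cite{BD} arbitrary fields are handled by a correlation inequality for the even quartic potential. Section~\ref{sec:above} supplies a bound that needs no symmetry.

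\subsection{Quartic free energies}
\label{sec:quartic}

For the nearest-neighbour ferromagnetic $\phi^4$ model in a uniform field $h$ we use the following published results.

(a) The free energy is analytic for $h\ne0$ (Lee-Yang). For $h\ge0$, products of fields have non-negative means and covariances (Griffiths), and third cumulants are non-positive (GHS)~\cite{SG}.

(b) Increasing functions of the fields are positively correlated (FKG)~\cite{FKG}.

(c) At $h=0$, if the infinite-volume two-point function with free boundaries has lower limit zero at large distance, the Gibbs state is unique and the spontaneous magnetization vanishes (Theorem~1.1 of Ref.~\cite{GPPS}).

(d) At $h=0$ and unit coupling, let $\Lambda$ be a box around the origin with free boundaries. If the sum of $\av{\phi_0\phi_x}_\Lambda$ over the bonds $xx'$ leaving $\Lambda$ is less than one, the two-point function decays exponentially (Simon-Lieb)~\cite{SL,BFSpencer}.

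\section{Results}

\subsection{Critical point of a general landscape}

Suppose that the mean-field EOS has an ordinary critical point $(T_0,V_0)$:

\emph{(A2)} $f''(T_0,v)>0$ for $v\ne V_0$. At $(T_0,V_0)$, $f''=0$, $A_0\equiv f''''>0$ and $B\equiv\partial f''/\partial T>0$.

\noindent For $T$ near $T_0$, $f''$ then has a unique global minimum, at a volume $v_*(T)$. We define
\begin{equation}
r=f''(v_*),\quad A=f''''(v_*),\quad P_*=-f'(v_*),
\end{equation}
so that $r(T_0)=0$ and $\text{d}r/\text{d}T=B$ at $T_0$. Equation~\ref{eq:eos} suggests replacing $r$ by
\begin{equation}
t(T)=r+A\eps/2 .
\end{equation}
Our main result is that this replacement is correct on both sides of the transition.

\medskip
\noindent\textbf{Result 2.} \emph{Assume (A1) and (A2). There are an interval $I$ around $T_0$ and positive constants $c_*,C_*,\kappa_0$, depending only on $f$ and $n$, such that for $\kappa\ge\kappa_0$ and $T\in I$:}

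\emph{(i) If $t>C_*\eps^{4/3}$, there is no transition at any pressure, and $V(P)$ has Lipschitz constant at most $1/(t-C_*\eps^{4/3})$.}

\emph{(ii) If $t<-C_*\eps^{4/3}$, there is a first-order transition with a volume jump of at least $c_*|t|^{1/2}$. Its pressure is within $C_*|t|^{3/2}$ of $P_*$, and the coexisting volumes are within $C_*|t|^{1/2}$ of $v_*$.}

\emph{Consequently, the supremum $T_c$ of the temperatures in $I$ at which a transition occurs is
\begin{equation}
T_c=T_0-\frac{A_0}{2B}\,\frac{WRT_0}{n\kappa}+O(\kappa^{-4/3}).
\label{eq:Tc}
\end{equation}}

Equation~\ref{eq:Tc} follows from (i) and (ii) by expanding $t$ about $T_0$. We prove the two parts in turn. The letters $c$ and $C$ denote positive constants independent of $\kappa$, $L$, $T\in I$ and the fields. Since $n$ is fixed, $1/\kappa\le C\eps$. We first fix a small $y_0>0$. We then take $I$ small enough that $f''(v)-r\ge c$ whenever $|v-v_*|\ge y_0$.

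\subsection{Above the critical window}
\label{sec:above}

Fix $m>0$ with $|r|\le m/2$ on $I$, and put $m'=m+r$. Until the last paragraph of this subsection, averages refer to $H_{m,j}$ with arbitrary $j$. Here $D_x=m+f''(v_x)\ge m'\ge m/2$. For large $L$, Eq.~\ref{eq:BL} gives
\[
\Var v_x\le\theta\left[(-\kappa\Delta+m/2)^{-1}\right]_{xx}\le2\eps .
\]
Because this holds for every $j$, it bounds the second derivative of the cumulant generating function. Writing $\nu_x=\av{v_x}$, we obtain
\begin{equation}
\av{\text{e}^{s(v_x-\nu_x)}}\le\text{e}^{s^2\eps}.
\label{eq:sub}
\end{equation}

\emph{Fluctuations increase the effective curvature.} Suppose that $f''\ge r+\psi$ for a function $0\le\psi\le\psi_0$. Then $1/D_x\le1/m'-\psi/[m'(m'+\psi_0)]$, and therefore
\begin{equation}
d_x\ge m'+\frac{m'}{m'+\psi_0}\av{\psi(v_x)} .
\label{eq:psi}
\end{equation}
Put $\tau=\eps^{1/3}$. By Taylor's theorem near $v_*$, and by the choice of $I$ away from it, we may take
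\[
\psi=\tfrac12A(1-C\tau)\min\{(v-v_*)^2,\tau^2\}.
\]
If $|\nu_x-v_*|\le\tau/2$, truncation at $\tau^2$ requires $|v_x-\nu_x|>\tau/2$. By Eq.~\ref{eq:sub} its effect is exponentially small in $\eps^{-1/3}$, so the mean of the minimum is at least $\Var v_x-C\eps^2$. If $|\nu_x-v_*|>\tau/2$, then $|v_x-v_*|\ge\tau/4$ with probability at least $1/2$. The mean is then at least $\tau^2/32\ge2\eps\ge\Var v_x$. In both cases
\begin{equation}
d_x\ge m'+\tfrac12A\Var v_x-C\eps^{4/3}.
\label{eq:dx}
\end{equation}

Call a cell \emph{stiff} if $|\nu_x-v_*|\ge2y_0$. For a stiff cell we use Eq.~\ref{eq:psi} with $\psi$ a constant multiple of the indicator of $|v-v_*|\ge y_0$. This gives $d_x\ge m'+c_0$, with a constant $c_0>0$. For any other cell $\av{D_x}\le C$, by Eq.~\ref{eq:sub} and the polynomial growth of $f''$.

\emph{Far from stiff cells the variance is nearly $\eps$.} Let $G$ be the Green function of $-\Delta$ on $\mathbb Z^3$. It satisfies $G(0)=W$, $0<G(z)\le C_G/|z|$, and has Dirichlet energy $W$. For a large length $\ell$, define
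\[
p(z)=\frac{\max\{G(z)-C_G/\ell,\,0\}}{W-C_G/\ell}.
\]
Then $p(0)=1$, $p$ vanishes for $|z|\ge\ell$, and $\sum p^2\le C\ell$. Truncation does not increase the Dirichlet energy, so $p\cdot(-\Delta p)\le(1+C/\ell)/W$.

Call $x$ \emph{far} if no stiff cell lies within distance $\ell$ of it, and \emph{near} otherwise. For a far cell, Eq.~\ref{eq:CR} with $p$ centred at $x$ gives
\[
\Var v_x\ge\frac{\theta}{\kappa(1+C/\ell)/W+C\ell}
\ge\eps\left(1-\frac C\ell-\frac{C\ell}\kappa\right).
\]
We choose $\ell=c_1\eps^{-1/3}$, with $c_1$ to be fixed. Equation~\ref{eq:dx} becomes
\begin{equation}
d_x\ge m'+\tfrac12A\eps-C\eps^{4/3}\qquad(x\text{ far}).
\label{eq:far}
\end{equation}

\emph{Near cells borrow curvature from stiff ones.} Join each near cell $x$ to a stiff cell $z$ within distance $\ell$ by a shortest lattice path. For any vector $w$,
\[
w_x^2\le2w_z^2+C\ell\sum_\text{path}(\nabla w)^2 .
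\]
Each stiff cell and each bond is used by at most $C\ell^3$ paths. Hence
\[
\sum_\text{near}w_x^2\le C\ell^3\sum_\text{stiff}w_z^2
+C\ell^4\,w\cdot(-\Delta w).
\]
Now $\eps\ell^3=c_1^3$, while $\eps\ell^4=c_1^4\eps^{-1/3}\ll\kappa$. For $c_1$ small enough,
\begin{equation}
\tfrac12A\eps\sum_\text{near}w_x^2\le
c_0\sum_\text{stiff}w_z^2+\kappa\,w\cdot(-\Delta w).
\label{eq:near}
\end{equation}

We combine Eqs.~\ref{eq:far} and~\ref{eq:near} with $d_x\ge m'$ everywhere and $d_x\ge m'+c_0$ on stiff cells. For every field $j$,
\begin{equation}
-\kappa\Delta+d\ge m+t-C\eps^{4/3}.
\end{equation}
If $\delta=t-C\eps^{4/3}>0$, Eqs.~\ref{eq:harm} and~\ref{eq:conv} give $\Cov(v)\le\theta/\delta$ under $H$, uniformly in $P$ and large $L$. Thus $-\partial\av{\bar v}/\partial P=\cN\Var(\bar v)/\theta\le1/\delta$, which proves (i).

\subsection{Below the critical window}

Now $t<0$, and hence $r<0$. Put $y=V-v_*$ and $h=P_*-P$. On regular states $y$ is non-decreasing in $h$. It is unbounded in both directions, because by Eq.~\ref{eq:zeta} a bounded $V$ implies a bounded $P$.

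For $|y|\le y_0$, let $q=y^2+\eps$. Equation~\ref{eq:eta2} gives $\eta\le C\sqrt{\eps q}\le Cq$, and Eq.~\ref{eq:R} then gives $|\mathcal R|\le Cq^2$. Expanding Eq.~\ref{eq:eos} about $v_*$, where $f'''=0$,
\begin{equation}
|h-\Phi(y)|\le C(y^4+\eps^2),\qquad \Phi(y)=ty+\frac A6y^3 .
\label{eq:cubic}
\end{equation}
Every regular state with $|y|\le y_0$ thus lies close to a cubic with a loop. We show that a monotone isotherm cannot do so without jumping. Excluding a range of states in this way follows the strategy of Biskup and Chayes~\cite{BC}.

Let $y_1=(2|t|/A)^{1/2}$. For $|y|\le3y_1$ the error in Eq.~\ref{eq:cubic} is at most $C(t^2+\eps^2)\le\gamma|t|^{3/2}$. The constant $\gamma$ can be made as small as we wish by shrinking $I$ and increasing $C_*$.

On $|y|\le y_1/2$ the slope of $\Phi$ is at most $-3|t|/4$. Two regular values $y<y'$ in this interval have $h\le h'$, so
\[
\tfrac34|t|(y'-y)\le2\gamma|t|^{3/2}.
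\]
For small $\gamma$ this means $y'-y\le y_1/2$. The interval, of length $y_1$, therefore contains an open subinterval of length $y_1/4$ with no regular value. This subinterval belongs to a single jump, since regular pressures lie between any two distinct pressures. Call the ends of the jump $y_-<y_+$ and its position $h_0$. Then
\[
y_+-y_-\ge y_1/4,\quad y_-\le y_1/2,\quad y_+\ge-y_1/2 .
\]

It remains to locate the jump. For $3y_1\le|y|\le y_0$ we have $|ty|\le A|y|^3/18$. Since $y_0$ is small and $C_*$ is large, Eq.~\ref{eq:cubic} gives
\begin{equation}
h\,\text{sgn}\,y\ge A|y|^3/18 .
\label{eq:outer}
\end{equation}
For $y>y_0$ we use $h=\av{f'(V+\zeta)-f'(v_*)}$ directly. For small $I$, the quantity averaged exceeds a positive constant when $\zeta\ge-y_0/2$. Otherwise it is at least $-C(1+\zeta^4)$, which makes an exponentially small contribution. Hence $h\ge c$, and in the same way $h\le-c$ for $y<-y_0$.

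The ends $y_\pm$ are limits of regular states and obey all these bounds with $h=h_0$. From $y_-\le y_1/2$ we get $h_0\le C|t|^{3/2}$, and from $y_+\ge-y_1/2$ we get $h_0\ge-C|t|^{3/2}$. For small $I$ this excludes $|y_\pm|>y_0$, and Eq.~\ref{eq:outer} then gives $|y_\pm|\le C|t|^{1/2}$. This proves (ii).

\subsection{Critical point of the TIP4P/2005 landscape}

With the fits of Ref.~\cite{HS}, Eq.~\ref{eq:gauss} is a quartic polynomial in $v$. In terms of $\phi=v-v_*$ it reads exactly
\begin{equation}
f=f(T,v_*)-P_*\phi+\frac r2\phi^2+\frac u4\phi^4,\qquad u=\frac A6 .
\label{eq:quartic}
\end{equation}
The functions $v_*$, $P_*$, $r$ and $u$ are given in Appendix~\ref{app:coef}. There we also check that, between 160 and 200~K, $u$ is positive and both $r$ and $uT$ increase with $T$. Equation~\ref{eq:H} is thus a lattice $\phi^4$ model in the field $h=P_*-P$, and the results of Sec.~\ref{sec:quartic} apply at every stiffness. Let $Y(T)=-r/u$.

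\medskip
\noindent\textbf{Result 3.} \emph{For the landscape of Ref.~\cite{HS}, $160\le T\le200$~K and any $\kappa>0$:}

\emph{(i) A transition can occur only on the line $P=P_*(T)$, which does not depend on $\kappa$. The coexisting volumes are $v_*\pm\phi_s$, with
\begin{equation}
Y-3\eps\le\phi_s^2\le\max\{Y,0\}.
\label{eq:phis}
\end{equation}
Moreover, $\phi_s=0$ if $Y<\theta/6\kappa$.}

\emph{(ii) If $\phi_s>0$ at 160~K, there is a temperature $T_c$ such that $\phi_s>0$ exactly for $T<T_c$. The jump vanishes continuously at $T_c$. On the line $P=P_*$, the structure factor at zero wavevector, $\sum_x\av{\phi_0\phi_x}$, diverges as $T\downarrow T_c$. Finally,
\begin{equation}
\frac16\le\frac{n\kappa\,Y(T_c)}{RT_c}\le3W=0.758\ldots
\label{eq:bracket}
\end{equation}}

The first claim of (i) follows from the Lee-Yang theorem and the symmetry $\phi\to-\phi$. For $h>0$ we have $y\ge0$, and Eq.~\ref{eq:zeta} reads
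\begin{equation}
h=u\left(-Yy+y^3+3y\av{\zeta^2}+\av{\zeta^3}\right).
\label{eq:hq}
\end{equation}
GHS gives $\av{\zeta^3}\le0$, so $0<h\le uy(y^2+3\eps-Y)$ and $y^2>Y-3\eps$. Griffiths' inequality gives $\av{\phi^3}\ge\av{\phi^2}\av\phi\ge y^3$, so $h\ge uy(y^2-Y)$. Letting $h\downarrow0$ yields Eq.~\ref{eq:phis}.

For the last claim of (i) we use a Dobrushin-type argument~\cite{Dob}. Given its neighbours, $\phi_x$ feels the potential $(r+6\kappa)\phi^2/2+u\phi^4/4$ and the field $h+\kappa\sum_{x'\sim x}\phi_{x'}$. By GHS, its conditional variance is at most the zero-field value $\chi_0$. If $M_x$ is its conditional mean, $(\kappa\chi_0/\theta)\sum_{x'\sim x}\phi_{x'}-M_x$ is therefore an increasing function. With $S=\sum_z\phi_z$, FKG gives
\[
\chi\equiv\Cov(\phi_x,S)\le\chi_0+\Cov(M_x,S)
\le\chi_0+\frac{6\kappa\chi_0}\theta\chi .
\]
If $\chi_0<\theta/6\kappa$, then $\chi$ is bounded uniformly in $L$ and $h$, and there is no transition. Suppose instead that $\chi_0\ge\theta/6\kappa$. Integration by parts in the zero-field single-cell distribution, with $\av{\phi^4}\ge\chi_0^2$, gives
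\[
(r+6\kappa)\chi_0+u\chi_0^2\le\theta\le6\kappa\chi_0 .
\]
Hence $Y\ge\chi_0\ge\theta/6\kappa$, which completes (i).

For (ii), rescale $\phi$ by $(\theta/\kappa)^{1/2}$. The coupling becomes one, and the single-cell potential becomes $(3+r/2\kappa)\phi^2+(u\theta/4\kappa^2)\phi^4$. Both coefficients increase with $T$. By Griffiths' inequality, the temperatures with $\phi_s>0$ form an interval starting at 160~K. Let $T_c$ be its upper end. Since $Y<0$ at 200~K, $T_c<200$~K.

To show that $\phi_s(T_c)=0$ we follow Refs.~\cite{ADS,GPPS}. For $T>T_c$ the point $h=0$ is regular. In the rescaled variables, Eq.~\ref{eq:GD} then gives, for any finite set $E$ of cells and $L\to\infty$,
\[
\Big\langle\Big(\sum_{x\in E}\phi_x\Big)^2\Big\rangle
\le\sum_{x,x'\in E}G(x-x').
\]
By Griffiths' inequality this also holds in any finite box with free boundaries. There the left side is continuous in $T$, so the bound persists at $T_c$. Since $G$ decays, the hypothesis of Sec.~\ref{sec:quartic}(c) is met and $\phi_s(T_c)=0$. Furthermore, $\phi_s$ is an infimum of difference quotients of the free energy, which are continuous in $T$. It is thus upper semicontinuous, and $\phi_s\to0$ as $T\uparrow T_c$.

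If the criterion of Sec.~\ref{sec:quartic}(d) held at $T_c$ for some box, it would hold slightly below $T_c$. By Sec.~\ref{sec:quartic}(c) this would contradict $\phi_s>0$. The boundary sum is therefore at least one for every box, and summing over concentric boxes gives $\sum_x\av{\phi_0\phi_x}=\infty$ at $T_c$. This sum is a supremum of continuous finite-box sums, so it diverges as $T\downarrow T_c$. Equation~\ref{eq:bracket} follows by applying (i) on the two sides of $T_c$. By Result~2, its upper constant is attained as $\kappa\to\infty$.

\subsection{The PEL phase diagram}

Table~\ref{tab:line} lists the coexistence line and the two thresholds given by Result~3. A transition at temperature $T$ requires $n\kappa\ge RT/6Y$, and is guaranteed by $n\kappa>3WRT/Y$.

\begin{table}[b]
\caption{Coexistence line of the TIP4P/2005 landscape, with $\rho_*=18.015/v_*$. The last two columns give the stiffness $n\kappa$, in kJ~mol~cm$^{-6}$, that is necessary and sufficient, respectively, for a transition at $T$. $Y$ is in cm$^6$/mol$^2$. Entries are rounded and omit the statistical error of the fits.}
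\label{tab:line}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$T$ (K)&$P_*$ (MPa)&$\rho_*$ (g/cm$^3$)&$Y$&nec.&suff.\\
\hline
175.5&175&0.997&0&$\infty$&$\infty$\\
174&182&0.997&0.25&0.98&4.5\\
172&191&0.998&0.59&0.40&1.8\\
170&200&0.999&0.95&0.25&1.1\\
165&224&1.000&1.91&0.12&0.54\\
160&250&1.002&2.97&0.075&0.34\\
\end{tabular}
\end{ruledtabular}
\end{table}

The first row is the critical point of Ref.~\cite{HS}, which is recovered only for $\kappa\to\infty$. At any finite stiffness the LLCP, when present, is colder and at higher pressure. For large $\kappa$, Eq.~\ref{eq:Tc} gives
\begin{equation}
T_c\simeq175.5~\text{K}
-18.2~\text{K}\times\frac{\eps}{\text{cm}^6/\text{mol}^2}.
\end{equation}
In the units of the table, a true LLCP above 160~K exists for all $n\kappa\ge0.35$ and is absent for $n\kappa\le0.07$. In this temperature range, the stiffness is thus a third necessary ingredient, besides the Gaussian form and the minimum of $\sigma^2$.

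The stiffness was not measured in Ref.~\cite{HS}, but the line itself is a prediction without parameters. At the simulated critical temperature of 172~K it gives 191~MPa, against the simulated 186~MPa~\cite{DSZ} and the mean-field 175~MPa. That temperature corresponds to $n\kappa$ between about 0.4 and 1.8. Appendix~\ref{app:fss} gives a separate, non-rigorous estimate, $T_c\approx171$~K, that does not involve $\kappa$.

Finally, consider a departure from the Gaussian landscape. Add to Eq.~\ref{eq:quartic} any smooth term $\delta f$ with $|\delta f'|\le\delta P$ for all $v$. The symmetry is lost, but Eqs.~\ref{eq:zeta} and~\ref{eq:skew} still hold, and Eq.~\ref{eq:hq} holds up to $\pm\delta P$. Suppose that $Y>3\eps$ and that there is no transition. The values $y=\pm y_2$, with $y_2^2=(Y-3\eps)/3$, are then regular. At $y=y_2$,
\begin{align*}
h&\le u\left(-2y_2^3-3\eps\eta y_2+4\sqrt\eta\,\eps^{3/2}\right)+\delta P\\
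&\le-u\left(2y_2^3-\frac{4\eps^2}{3y_2}\right)+\delta P,
\end{align*}
where we maximized over $\eta$. At $y=-y_2$ the same bound holds for $-h$. If the bound is negative, this contradicts the monotonicity of the isotherm. A first-order transition therefore survives whenever
\begin{equation}
\delta P<u\left(2y_2^3-\frac{4\eps^2}{3y_2}\right).
\end{equation}
At 160~K and $n\kappa=1$, this allows any smooth correction to the cell pressure of up to 8~MPa.

\section{Conclusions}

We have included spatial volume fluctuations in the landscape description of a supercooled liquid. To leading order they add the term $-\eps f'''/2$ to the PEL-EOS, with a remainder that we have bounded explicitly. For any landscape with an ordinary mean-field critical point, and for large stiffness, a true liquid-liquid transition exists. The temperature at which it ends is given by Eq.~\ref{eq:Tc}. Neither Gaussian statistics nor a symmetry between the two liquids is required.

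For the TIP4P/2005 landscape, the mean-field prediction becomes a statement about the thermodynamic limit of the cell model. The coexistence line is known exactly. Above a threshold stiffness it ends at a point where the volume jump vanishes and the density fluctuations diverge. That point is displaced from the mean-field one in the direction found by direct simulation.

Some limits remain. The square-gradient coupling is a modelling assumption, as is the use of a periodic-box free energy for a cell. The TIP4P/2005 numbers inherit the extrapolation of the fits in volume and below 200~K, and they ignore the Kauzmann locus. They therefore do not supersede direct simulation as a determination of the atomistic critical point. Result~2 is asymptotic in $\kappa$, and for a non-quartic landscape it does not establish that the jump vanishes continuously inside the window of width $\eps^{4/3}$. A measurement of $\kappa$, for instance from the small-wavevector structure factor, would turn Eq.~\ref{eq:bracket} into a numerical interval for $T_c$.

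\appendix

\section{Landscape Coefficients of TIP4P/2005}
\label{app:coef}

We use kJ/mol for energies, cm$^3$/mol for volumes and K for $T$, and write $\Theta=RT$. Inserting Table~II of Ref.~\cite{HS} in Eq.~\ref{eq:gauss} gives $f''=q_2v^2-q_1v+q_0$, with
\begin{align*}
q_2={}&0.07176516-0.03278976/\Theta-0.0138444\,\Theta,\\
q_1={}&2.40255-1.089903/\Theta-0.4141242\,\Theta,\\
q_0={}&20.5836-9.61032/\Theta-3.10762\,\Theta\\
&+1.319762\cdot10^{-6}T^2-9.56831\cdot10^{-10}T^3 .
\end{align*}
Then $v_*=q_1/2q_2$, $r=q_0-q_1^2/4q_2$ and $u=q_2/3$. With $z=v_*-18$, the coexistence pressure in GPa is
\begin{align*}
P_*={}&-1.418171+1.667268/\Theta+0.373753\,\Theta\\
&-4.47972\cdot10^{-6}T^2+7.98126\cdot10^{-9}T^3\\
&-rz-uz^3 .
\end{align*}
One finds $r=-7.5\cdot10^{-4}$ at 175~K and $r=8.5\cdot10^{-4}$ at 176~K. Hence $T_0=175.5$~K, $B=1.60\cdot10^{-3}$ and $A_0=0.0582$.

Between 160 and 200~K we have $1.33\le\Theta\le1.67$. In this range $q_2>0.028$ and $\text{d}(\Theta q_2)/\text{d}\Theta>0.025$, so $u$ is positive and $uT$ increases. Also
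\begin{align*}
f'''(17.9)&=0.16664-0.08397/\Theta-0.08151\,\Theta<0,\\
f'''(18.3)&=0.22405-0.11020/\Theta-0.09258\,\Theta>0,
\end{align*}
so that $17.9<v_*<18.3$. At these volumes $(\sigma^2)''>1.21$ and $Q_1''<0.17$. The anharmonic part of $q_0$ increases with $T$. Therefore
\[
\frac{\text{d}r}{\text{d}T}=\frac{\partial f''}{\partial T}\Big|_{v_*}
>R\left(\frac{1.21}{2\Theta^2}-0.17\right)>0 .
\]

\section{Finite-Size Estimate of the Shift}
\label{app:fss}

This appendix is an estimate and is not used in any proof. It treats $f$ as the free energy of the periodic box of $n=1000$ molecules in which it was measured, and assumes Ising finite-size scaling.

At the bulk critical point, the order parameter distribution in a large periodic cube is bimodal~\cite{Binder}, with $\av{\phi^4}/\av{\phi^2}^2\simeq1.604$~\cite{Has}. At $P=P_*$, Eq.~\ref{eq:quartic} gives the distribution $\exp(\vartheta z^2-z^4)$, where $z=(u/4\theta)^{1/4}\phi$ and $\vartheta=Y(u/\theta)^{1/2}$. Its moment of order $2k$ is proportional to $\sum_{i\ge0}\vartheta^i\,\Gamma[(2i+2k+1)/4]/i!$. The moment ratio is 1.622 at $\vartheta=1.8$ and 1.591 at $\vartheta=1.9$. The critical value is thus $\vartheta\simeq1.86$, or $Y\simeq0.71$, which corresponds to $T_c\approx171$~K and $P_c\approx194$~MPa. Field mixing and corrections to scaling are neglected.

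\end{document}
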